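# The Hilbert series of ℚ-Fano 3-folds with Gorenstein index 2 and Fano index 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a ℚ-factorial ℚ-Fano 3-fold with Picard number 1, Gorenstein index 2 and Fano index $\frac12$. Takagi listed the numerical possibilities for $X$ under the hypothesis $h^0(-K_X)\ge4$. We remove this hypothesis and decide which possibilities occur. Exactly 42 Hilbert series occur with $|-K_X|\neq\emptyset$. Two more occur with $|-K_X|=\emptyset$, and a single series remains undecided.

## 0. Introduction

**Definition 0.0.** A *ℚ-Fano 3-fold* (resp. *weak ℚ-Fano 3-fold*) is a complex projective 3-fold $X$ with terminal singularities and with $-K_X$ ample (resp. nef and big). A *half-point* is a singularity $\frac12(1,1,1)$.

If $2K_X$ is Cartier, we put $h=h^0(-K_X)$ and $N=\operatorname{aw}(X)$, the number of half-points in the basket of $X$.

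A ℚ-factorial ℚ-Fano 3-fold is *admissible* if it has Picard number 1, Gorenstein index 2 and Fano index $\frac12$, so that $-2K_X$ generates $\operatorname{Pic}X$. A pair $(h,N)$ *occurs* if it belongs to an admissible 3-fold.

By Riemann–Roch, the pair $(h,N)$ and the anticanonical Hilbert series determine each other. In particular,
$$(-K_X)^3=2h-6+\tfrac N2,\qquad h^0(-2K_X)=5h-10+N.\tag{0.1}$$

Non-Gorenstein ℚ-Fano 3-folds of Fano index at least 1 were studied by Bayle, Sano and Campana–Flenner [Ba, S, CF]. For Fano index $\frac12$, Takagi [T1] extended Takeuchi's method [Tk] and tabulated the Sarkisov links of admissible 3-folds with $h\ge4$. His tables contain 29 pairs, many without an example. The same 29 pairs appear in Lee's later list [Lee, Table 3]. The sequel [T3] treats higher Gorenstein index for large $h$. For $h\le3$, Kawamata's inequality gives $N\le15$, and examples are known in low codimension [Fl, BKR].

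**Main Theorem.** *Apart from the pair $(h,N)=(0,15)$, a pair occurs if and only if it is in the following table.*

| $h$ | $N$ |
|---|---|
| 0 | 13, 14 |
| 1 | 9, 10, 11, 12 |
| 2 | 5, 6, …, 12 |
| 3 | 1, 2, …, 7 and 9 |
| 4 | 1, …, 5 |
| 5 | 1, …, 4 |
| 6 | 1, …, 5 |
| 7 | 1, 2, 3 |
| 8 | 1, 2 |
| 9 | 1 |
| 10 | 1, 2 |

**Corollary.** *An admissible 3-fold has $N\le12$ if $h\ge1$, $N\le9$ if $h\ge3$, and $N\le5$ if $h\ge4$. All three bounds are sharp.*

I have not been able to decide whether $(0,15)$ occurs.

The main new part is the range $h\le3$. For $h\ge4$ we start from the tables of [T1], delete seven pairs and show that the other 22 occur. As I recall, the journal version [T2] already deletes some rows and adds examples, so I claim no priority for individual pairs with $h\ge4$. Several of the quotients in Section 7 are classical.

We follow Takagi in blowing up a half-point and solving the equations of the resulting link. We also use his idea of lowering $N$ by smoothing the anticanonical model [T1, Theorem B]. For $h\le3$ there are two additional difficulties: the class group can have torsion, and some numerical solutions have to be excluded geometrically.

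**Notation and Conventions.** Numerical equivalence is written $\equiv$. "Vanishing" means Kawamata–Viehweg vanishing. Invariants of smooth Fano 3-folds are taken from [IP].

## 1. Preliminaries

**Theorem 1.0** (Reid, Kawamata; see [T1, Theorems 1.2, 1.3]). *Let $X$ be a terminal projective 3-fold with $\chi(\mathcal O_X)=1$ whose non-Gorenstein points are $N$ half-points. If a ℚ-Cartier Weil divisor $D$ fails to be Cartier at exactly $k$ points, then*
$$\chi(D)=1+\tfrac1{12}D(D-K)(2D-K)+\tfrac1{12}D\cdot c_2-\tfrac k8,\qquad -K\cdot c_2=24-\tfrac{3N}2 .$$
*If $X$ is a ℚ-factorial ℚ-Fano 3-fold with $\rho=1$, then $-K\cdot c_2>0$, so $N\le15$.*

**Lemma 1.1.** *Let $X$ be a weak ℚ-Fano 3-fold whose non-Gorenstein points are half-points.*

1. *A nonzero numerically trivial class $T\in\operatorname{Cl}X$ has order 2 and is non-Cartier at exactly eight points. In particular, if $K_X$ is numerically equivalent to a Cartier divisor, then $N\in\{0,8\}$.*
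2. *Suppose that $X$ has only half-points, $\rho=1$, $N>0$ and $(-K_X)^3<\frac{27}2$. If $N\ne8$ or $\operatorname{Cl}X$ is torsion free, then $X$ is admissible.*
3. *If $X$ is admissible, then $K_X$ generates $\operatorname{Cl}X$ modulo torsion.*

*Proof.* (1) Vanishing gives $0=\chi(T)=1-k/8$. It follows that the Cartier class $2T$ is zero.

(2) Write $-2K_X=uH$, where $H$ is the ample generator of $\operatorname{Pic}X$. By (1), $u$ is odd. Then $-K_X\equiv uD$ for $D=-K_X-\frac{u-1}2H$. Since $2D^3\in\mathbb Z$, we have $(-K_X)^3\ge u^3/2$, so $u=1$.

(3) Twice any Weil divisor is Cartier. ∎

**Theorem 1.2.** *Let $Z$ be a ℚ-Fano 3-fold, not necessarily ℚ-factorial, with $2K_Z$ Cartier. Then $Z$ deforms to a ℚ-Fano 3-fold $Z'$ with only half-points and the same pair $(h,N)$. For any such deformation:*

1. *$\operatorname{Pic}Z\simeq\operatorname{Pic}Z'$;*
2. *$\operatorname{Cl}Z$ and $\operatorname{Cl}Z'$ have isomorphic torsion subgroups;*
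3. *if $Z$ is ℚ-factorial, $\rho(Z)=1$ and its non-Gorenstein points are half-points, then $Z$ has at most $b_3(Z')$ Gorenstein singular points.*

*Proof.* The deformation exists by Taro Sano's theorem [Sa].

The Milnor fibre $M_p$ at a singular point is the quotient of a Milnor fibre $\widetilde M_p$ of the index one cover, which is a bouquet of 3-spheres. The group is trivial or is generated by an involution with fixed points. Hence $M_p$ is simply connected and $H^2(M_p,\mathbb Z)=0$. This gives $H^2(Z,\mathbb Z)\simeq H^2(Z',\mathbb Z)$, which is (1).

The inclusion of the link into the smooth locus of $M_p$ is an isomorphism on $\pi_1$. By van Kampen's theorem, the smooth loci of $Z$ and $Z'$ have the same fundamental group. This gives (2).

In (3), we have $b_4(Z)=1$ by [NS, §3], applied after blowing up the half-points. The exact sequence of rational cohomology groups
$$H^3(Z')\to\textstyle\bigoplus_pH^3(M_p)\to H^4(Z)\to H^4(Z')$$
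then shows that the first map is onto. ∎

It therefore suffices to prove the Main Theorem for 3-folds with only half-points.

**Lemma 1.3.** *Let $G=(\mathbb Z/2)^r$, $r\ge1$, act on a smooth Fano 3-fold $V$, freely outside a finite set, with $\operatorname{rk}\operatorname{Pic}(V)^G=1$. Put $v=(-K_V)^3$.*

1. *$v\notin\{24,40,56\}$.*
2. *If $v\in\{16,32\}$, then $V$ has Fano index 2.*
3. *If $v=20$ and $r=1$, then $b_3(V/G)=0$.*

*Proof.* By the holomorphic Lefschetz formula, each involution has eight fixed points. The topological formula gives
$$8=2+2\operatorname{tr}(H^2)-\operatorname{tr}(H^3).$$

If $\rho(V)=1$, then $h^{1,2}(V)$ is even and positive. This excludes the index one 3-fold of degree 16, the cubic and the quintic del Pezzo 3-fold, which have $h^{1,2}=3,5,0$. The other 3-folds with $\rho=1$ and $v\in\{16,20,24,32,40,56\}$ have index 2 and $v\in\{16,32\}$.

If $\rho(V)>1$, then $v\in\{12,20,24,28,30,48\}$ by [Pr, Theorem 1.2]. That theorem also describes $V$.

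For $v=24$, it is a divisor of type $(1,1,1,1)$ in $(\mathbb P^1)^4$. The group $G$ permutes the factors transitively, so some involution acts as a double transposition. It fixes a surface in $(\mathbb P^1)^4$, hence a curve in $V$, which is impossible.

For $v=20$ we have $\rho(V)=2$ and $b_3(V)=6$. If $r=1$, then $\operatorname{tr}(H^2)=0$, so $\operatorname{tr}(H^3)=-6$. ∎

**Corollary 1.4.** *Let $Z$ be a ℚ-factorial ℚ-Fano 3-fold with $\rho=1$ whose non-Gorenstein points are $N>0$ half-points. Suppose that $K_Z$ generates $\operatorname{Cl}Z$ modulo torsion and is numerically equivalent to a Cartier divisor. Then $(-K_Z)^3\notin\{8,12,16\}$. If $(-K_Z)^3=10$, then $Z$ has no Gorenstein singular point.*

*Proof.* By Lemma 1.1, $Z=V/\iota$, where $V$ is Gorenstein and $\iota$ is an involution with eight fixed points. The deformation in Theorem 1.2 lifts to a smoothing $V'$ of $V$, and $\operatorname{Pic}V\simeq\operatorname{Pic}V'$.

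If $V'$ had index 2, the $\iota$-invariant line bundle $-\frac12K_V$ would descend to a Weil divisor on $Z$. This is contrary to the hypothesis. Now apply Lemma 1.3 and Theorem 1.2(3). ∎

## 2. Extremal contractions from 3-folds with only half-points

The following facts are due to Mori, Kollár–Mori, Luo, Prokhorov and Takagi. See [Mo] and [T1, §2], together with [KM, (4.7), (4.8)] for (2) and [MP, Theorem 12.1] for the equations in (4).

**Proposition 2.0.** *Let $W$ be a projective 3-fold with only half-points, put $A=-K_W$, and let $W\to X'$ be the contraction of a $K$-negative extremal ray.*

1. *A connected flipping curve is a $\mathbb P^1$ of $A$-degree $\frac12$ through one half-point. The flipped curve is a $\mathbb P^1$ in the smooth locus.*

2. *Suppose that a divisor $E'$ is contracted to a curve $C$. A nontrivial fibre without half-points is a $\mathbb P^1$ over a smooth point of both $X'$ and $C$. Any other nontrivial fibre contains one half-point, and its components have $A$-degree $\frac12$. At its image, one of the following holds:*
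   - *$X'$ is smooth and $C$ is not a plane curve germ;*
   - *$C$ is smooth, $X'$ is $xy+z^2+w^k=0$ with $k\in\{2,3\}$, and the fibre is a tree of $4-k$ smooth rational curves.*

3. *Suppose that $E'$ is contracted to a point with discrepancy $\alpha$, and put $\kappa=A^2E'$. Then $(\alpha,\kappa)$ is $(\frac13,\frac12)$, $(\frac12,1)$, $(2,4)$, $(3,\frac92)$, or $(1,\kappa)$ with $2\kappa\in\{1,2,3,4\}$. If $\alpha=\frac12$, then $E'$ is Cartier. If $\alpha=2$ or $3$, the contraction is the blow up of a smooth point with weights $(1,1,1)$ or $(1,1,2)$, respectively.*

4. *Suppose that $X'$ is a surface. Its singular points are nodes, and they lie off the discriminant curve. The reduced fibre over a node is a $\mathbb P^1$ with two half-points. A fibre over a smooth point contains at most one half-point. Near a fibre containing one, $W$ is given by*
$$Q_1(y;u,v)=uw,\quad Q_2(y;u,v)=vw\quad\text{in }\ \mathbb P(1,1,1,2)_{y,w}\times\mathbb C^2_{u,v},$$
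*where the $Q_i$ are quadratic forms in $y$, coprime at $u=v=0$.*

5. *Suppose that $X'$ is a curve, with general fibre $F$. The Picard group of the generic fibre is generated by $-K/y$. Here $y=3$ if $K_F^2=9$, $y=2$ if $K_F^2=8$, and otherwise $y=1$ and $K_F^2\le6$.*

In (5), Tsen's theorem is used to descend Galois invariant divisor classes.

In (2), the direct image of $\mathcal O(-E')$ is $\mathcal I_C$, and its higher direct images vanish. Hence
$$\chi(A)=\chi(-K_{X'})+K_{X'}\cdot C-1+p_a(C).\tag{2.1}$$
A non-planar singularity contributes at least 2 to $p_a(C)$. Hence
$$\#\{\text{half-points on }E'\}\le\#\{\text{Gorenstein singular points of }X'\}+\tfrac12p_a(C).\tag{2.2}$$

## 3. Descent and Takeuchi's theory

Let $X$ be a ℚ-Fano 3-fold with only half-points, such that $K_X$ generates $\operatorname{Cl}X$ modulo torsion. Let $Y\to X$ be the blow up of $k$ half-points, with exceptional planes $E_1,\dots,E_k$. Put
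$$A=-K_Y,\qquad\delta=2A^3=2(-K_X)^3-k.$$
Then $A^2E_i=1$, $AE_i^2=-2$, $E_i^3=4$ and $h^0(A)=h$. Assume that $A$ is nef and big, and let $g:Y\to Z$ be the anticanonical model.

**Lemma 3.0.** *If $g$ contracts a prime divisor $E'$, then $\delta\le4$. If $k=1$, then $\delta$ divides 4. If $k=1$ and $\delta=4$, then $A$ is numerically equivalent to a Cartier divisor.*

*Proof.* Write $E'\equiv zA-\sum u_iE_i$, with $z$ a positive integer. From $A^2E'=0$ we get $\sum u_i=z\delta/2$. Thus
$$\textstyle\sum AE'E_i=\sum(z+2u_i)=z(k+\delta)>0,$$
so $g(E')$ is a curve.

Let $l$ be a connected component of a general fibre of $E'$ over this curve. It is a connected Du Val configuration on a transversal surface, so $E'\cdot l=-2$. Put $m_i=E_i\cdot l$, $m=\sum m_i$ and $q=\sum m_i^2$. Then $\sum u_im_i=2$, and the numbers $z+2u_i$ are proportional to the $m_i$. Eliminating the $u_i$ gives
$$4=z\,\frac{(k+\delta)q-m^2}{m}\ge z\delta\,\frac qm\ge\delta .$$
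For $k=1$ this reads $4=z\delta m$.

Suppose that $k=1$ and $\delta=4$. Then $E_1\cdot l=1$ and $E'\equiv A-2E_1$. It remains to show that $E'$ contains no half-point $Q$.

Otherwise, some limit $l_0$ of the curves $l$ passes through $Q$. It is integral, because $E_1$ is Cartier and $g$-ample. It is smooth, because $R^1g_*\mathcal O_Y=0$. On the blow up of $Q$, the limit cycle is $\tilde l_0+\gamma$ with $\gamma\subset E_Q$. Then $0=E_Q\cdot(\tilde l_0+\gamma)=1-2\deg\gamma$, which is absurd. ∎

**Lemma 3.1 (Descent).** *Suppose that $g$ is small and contracts $k$ numerically independent curves. Suppose also that $N>k$ and $\delta<27$, and that $N-k\ne8$ or $\operatorname{Cl}Y$ is torsion free. Then $Z$ deforms to an admissible 3-fold $Z'$ with only half-points and with pair $(h,N-k)$. The class groups of $Z'$ and $Y$ have the same torsion.*

*Proof.* The 3-fold $Z$ is terminal, $2K_Z$ is Cartier, $\rho(Z)=1$ and $\operatorname{Cl}Z=\operatorname{Cl}Y$. Apply Theorem 1.2, (0.1) and Lemma 1.1(2). ∎

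Now let $X$ be admissible with $h\ge1$ and $(-K_X)^3\ge1$. Blow up one half-point $P$, at which **every torsion class is Cartier**, and let $E$ be the exceptional plane. Then
$$\delta=4h+N-13,$$
and $A,E$ form a basis of $\operatorname{Cl}Y$ modulo torsion. By [T1, Theorem 4.0, Proposition 4.1], $A$ is nef and big.

If $g$ is not divisorial, [T1, §3] gives a link
$$X\longleftarrow Y\dashrightarrow Y'\overset{f'}{\longrightarrow}X'.$$
The middle map consists of at most one flop, followed by flips. The map $f'$ is a non-small $K$-negative extremal contraction.

We keep the letters $A,E$ for the strict transforms. The divisor $E$ remains Cartier [T1, Claim 5.1]. Let $l_1,\dots,l_n$ be the flipping curves, and put $b_j=E\cdot l_j\ge1$. The singularities of $Y'$ are $N'=N-1-n$ half-points.

By [T1, Lemma 3.2], the flop lowers $E^3$ by some $e>0$ and preserves all products involving $A$. We put $e=0$ if there is no flop. The flip of $l_j$ lowers a product $D_1D_2D_3$ by $4\prod_i(D_i\cdot l_j)$.

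Let $H=tA-E$, with $t>0$, be the nef class supporting $f'$. Then $c_j:=2b_j-t>0$ by [T1, Claims 3.7, 3.9, 3.10]. On $Y'$ we obtain
$$2H^2A=\delta t^2-4t-4-\sum c_j^2,\qquad 2HA^2=\delta t-2+\sum c_j,\tag{3.1}$$
$$H^2E=(t+2)^2-e-\sum b_jc_j^2,\qquad HAE=t+2+\sum b_jc_j.\tag{3.2}$$

If $f'$ contracts a divisor $E'$, we write $E'\equiv zA-uE$ with positive integers $z,u$.

If $f'$ is a del Pezzo fibration, then $\operatorname{Cl}Y'$ surjects onto the Picard group of the generic fibre. Hence, with $y$ as in Proposition 2.0(5),
$$\text{the denominator of }t\text{ is exactly }y.\tag{3.3}$$

## 4. Non-existence of certain Mori fibre spaces

In this section $W$ is a projective 3-fold with only half-points, and $A=-K_W$.

**Proposition 4.0.** *If $W$ has twelve half-points, it has no extremal conic bundle structure over $\mathbb P^2$ with discriminant of degree 9.*

*Proof.* The discriminant curve is reduced. By Proposition 2.0(4), the half-points lie over twelve distinct points. At each of them the discriminant has equation $\det(vQ_1-uQ_2)=0$, so it has multiplicity at least 3.

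The delta invariants of a reduced plane curve of degree 9 add up to at most 36, with equality only for nine lines. Hence the discriminant consists of nine lines, and its only singularities are twelve ordinary triple points.

Blow up these points. The conics $vQ_1-uQ_2=0$ extend to a flat conic bundle over the new surface. Its discriminant is the disjoint union of the nine strict transforms. As this curve is smooth, every degenerate conic has rank 2.

The components of these conics therefore define étale double covers of the nine rational curves, and these covers split. So the preimage in $W$ of a discriminant line is reducible. This contradicts $\rho(W/\mathbb P^2)=1$. ∎

The next proof uses divisors built from a basis of sections, an idea from K-stability [FO, CP].

**Proposition 4.1.** *Suppose that $W$ has eleven half-points and $h^0(A)=\chi(A)=1$. Then there is no extremal del Pezzo fibration $\pi:W\to\mathbb P^1$ of degree $r\in\{4,6\}$ without multiple fibres.*

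*Proof.* Suppose that $\pi$ exists. Its fibres are integral. The bundle $\mathcal V=\pi_*\mathcal O(A)$ has rank $r+1$, $h^0=1$ and $h^1=0$. Thus $\mathcal V=\mathcal O\oplus\mathcal O(-1)^r$.

Let $E_i$ be the exceptional planes of the blow up of all half-points.

**Claim 1.** *The half-points lie in distinct fibres.*

Let $F_0$ be a fibre containing a half-point, and let $i$ run over the half-points on $F_0$. Let $\mu_i\ge1$ be the coefficient of $E_i$ in the pull back of $F_0$. Let $S$ be the minimal resolution of the normalization of the strict transform of $F_0$, and put $\epsilon_i=E_i|_S$. On $S$ we have
$$A^2=r,\qquad A\cdot\epsilon_i=0,\qquad\epsilon_i^2=-4\mu_i.$$

The fibre of $\mathcal V$ defines an $r$-dimensional linear system in the Cartier class $A-\frac12\sum\epsilon_i$. Let $M$ be its moving part and $\Phi$ its fixed part. Adjunction gives
$$-K_S=M+\Phi+\textstyle\sum\mu_i\epsilon_i+B_S,\qquad B_S\ge0 .$$

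Let $\Gamma$ be a component of a general member of the moving part, and put $x_i=\Gamma\cdot\epsilon_i\ge0$. The inequality $p_a(\Gamma)\ge0$, integrality and the Hodge index theorem give, respectively,
$$\sum\mu_ix_i\le2,\qquad 2A\cdot\Gamma\equiv\sum x_i\pmod 2,\qquad\Gamma^2+\sum\frac{x_i^2}{4\mu_i}\le\frac{(A\cdot\Gamma)^2}r .$$

We have $A\cdot M\le r$. If equality holds, then $\Phi$ is contracted in $F_0$. In that case $\Phi\cdot\epsilon_i\le0$, and so $M\cdot\epsilon_i\ge2\mu_i$ for every $i$.

Suppose that the system is composed with a pencil. Then $M\equiv a\Gamma$ with $a\ge r$, so $A\cdot\Gamma\in\{\frac12,1\}$. In the first case $\sum x_i=1$, and the Hodge inequality gives $\frac18\le\frac1{4r}$. In the second case $A\cdot M=r$, so $\sum x_i=2$, and it gives $\frac12\le\frac1r$. Both are false.

Hence $\Gamma=M$ and $M^2\ge r-1$, so $A\cdot M\in\{r-\frac12,r\}$. The first value gives $\sum x_i=1$ and again $\frac18\le\frac1{4r}$. Therefore $A\cdot M=r$ and every $x_i\ge2$. So there is only one index $i$, which proves Claim 1.

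**Claim 2.** *Let $F$ be a smooth del Pezzo surface of degree $r$, and let $D_0,\dots,D_r$ be the divisors of a basis of $H^0(-K_F)$. Then $\sum\operatorname{mult}_xD_j\le m$ for every $x\in F$, where $m=7$ if $r=4$ and $m=14$ if $r=6$.*

The sum is at most $\sum_{k\ge1}h^0(\mathfrak m_x^k(-K_F))$.

For $r=4$, the first two terms are 4 and 2. The third is at most 1: the second fundamental form at $x$ is nonzero, because $F$ is cut out by quadrics and contains no plane. The fourth is 0. Indeed, a hyperplane section of multiplicity 4 would be supported on at most two lines through $x$, so it would have non-positive square.

For $r=6$, the surface is toric. By semicontinuity we may assume that $x$ is a torus fixed point. There the monomials vanish to orders $0,1,1,2,3,3,4$. This proves Claim 2.

Let $\mathcal V'$ be the kernel of $\mathcal V\to\bigoplus_iH^0(E_i,\mathcal O(1))$. It has colength at most 33, so
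$$\mathcal V'=\textstyle\bigoplus_{j=0}^r\mathcal O(-a_j),\qquad\sum a_j\le r+33.$$
We obtain divisors $D_j\in|A+a_jF|$ that restrict to a basis on a general fibre $F$. Their pull backs contain every $E_i$ with coefficient at least $\frac32$.

Take a general $D\in|A+F|$. Its pull back contains every $E_i$ with coefficient at least $\frac12$, and $D|_F$ is general in $|-K_F|$. For rational $0<\lambda<(r+1)/m$, put
$$B=\frac{\lambda}{r+1}\sum D_j+(1-\lambda)D .$$
By Claim 2, $(W,B)$ is klt over the generic point of $\mathbb P^1$. Moreover,
$$K_W+B\sim_{\mathbb Q}aF,\qquad a\le\lambda\frac{r+33}{r+1}+1-\lambda .$$

The moduli part in the canonical bundle formula has non-negative degree [Ka, Theorem 2]. That is, $a\ge-2+\sum_s(1-\theta_s)$, where $\theta_s\le1$ is the log canonical threshold of the fibre over $s$ with respect to $(W,B)$.

The log discrepancy of $E_i$ over $W$ is $\frac32$. Hence $\theta_s\le1-\lambda$ for each fibre containing a half-point. By Claim 1, $a\ge11\lambda-2$.

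Letting $\lambda$ tend to $(r+1)/m$, we get $\frac{39}7\ge\frac{41}7$ for $r=4$ and $\frac{23}7\ge\frac72$ for $r=6$. Both are false. ∎

## 5. Solution of the equations for $1\le h\le3$

**Theorem 5.0.** *Let $X$ be admissible with only half-points, $1\le h\le3$, $N\ge8$ and $\delta=4h+N-13\ge4$. Let $P$ be a half-point at which every torsion class is Cartier. Then:*

1. *$(h,N)$ is none of $(1,13),(3,8),(2,13),(3,10)$;*
2. *the blow up of $P$ has a flopping contraction, unless $N=9$ and $\operatorname{Cl}X$ has torsion.*

*Proof.* Call the four pairs in (1) *critical*. They have $\delta=4,7,8,9$, respectively.

If $g$ is divisorial, then $N=9$ and $\operatorname{Cl}X$ has torsion, by Lemmas 3.0 and 1.1. So we may consider the link. We must show that $e>0$ and that the pair is not critical.

By (0.1),
$$h^0(2A-E)\ge h^0(-2K_X)-1-6=h+\delta-4\ge1.\tag{5.1}$$
Since $A$ is big, it follows that $z\le2u$ if $f'$ is birational, and that $t\le2$ otherwise. If $z=2u$, then $h^0(2A-E)=1$, so $(h,N)=(1,13)$. Also $t>\frac23$, by (3.1) and $\delta\le14$.

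By (3.2) we have $\sum b_jc_j^2\le(t+2)^2$. This simplifies the equations for two values of $t$.

If $t=1$, then all $b_j=c_j=1$, and
$$\delta=8+n+2H^2A,\qquad N'=20-4h+2H^2A\ge8+2H^2A.\tag{5.2}$$

If $t=2$, then $H$ is Cartier, all $b_j=c_j=2$, and
$$\delta=3+n+\tfrac12H^2A,\qquad HA^2=\delta-1+n,\qquad e=16-8n-H^2E.\tag{5.3}$$

**Case 1. $f'$ contracts $E'$ to a curve $C$.**

Intersecting with a general fibre shows that $t\in\mathbb Z$ and $z+1=ut$. So $t\le2$ or $(t,z,u)=(3,2,1)$.

The class $H'=f'_*H$ generates $\operatorname{Cl}X'$ modulo torsion, and $-K_{X'}\equiv uH'$. We have
$$H^2A=uH^3,\qquad H^2E=(ut-1)H^3,\qquad H'\cdot C=uH^2A-HA^2 .$$
If $t$ is odd, then $E'$ contains no half-point. Indeed, $E$ would have degree $t/2$ on a fibre component through it.

*Suppose $t=1$.* Then $u\ge2$, and $H'$ is non-Cartier at all $N'$ half-points of $X'$. Vanishing and Theorem 1.0 give $0=\chi(-H')<1-N'/8$. This contradicts (5.2).

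*Suppose $t=3$.* Then $(h,N)=(1,13)$ and all $b_j=2$. We get $(-K_{X'})^3=10-\frac n2$ and $H'\cdot C=5-n>0$. So $X'$ has $12-n\ge8$ half-points and $h^0(-K_{X'})=5$.

By the tables of [T1], $X'$ is not admissible. Hence $K_{X'}$ is numerically equivalent to a Cartier divisor. Then $n=4$ and the degree is 8, contrary to Corollary 1.4.

*Suppose $t=2$ and $u=1$.* Then $H'$ is Cartier, and
$$H'\cdot C=\delta-5-3n>0,\qquad e=22-2\delta-6n\ge0.$$
So $n=0$, $6\le\delta\le11$ and $(-K_{X'})^3=2\delta-6$.

If $X'$ is Gorenstein, (2.1) gives $h=4+p_a(C)$, which is impossible. Thus $X'$ has eight half-points, and (2.1) gives $h=2+p_a(C)$.

By Corollary 1.4, $\delta\notin\{7,9,11\}$. Hence $e>0$, and the only possible critical pair is $(2,13)$. For that pair, $E'$ contains four half-points, $p_a(C)=0$, and $X'$ has degree 10. This contradicts (2.2) and Corollary 1.4.

*Suppose $t=2$ and $u\ge2$.* Put $T=K_{X'}+uH'$. Vanishing gives $\chi(T-H')=\chi(-H')=0$. So $T$ is Cartier by Theorem 1.0, and $X'$ is Gorenstein of Fano index $u$.

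We have $e=16-8n-(2u-1)H^3$. It is nonzero, because $2u-1$ divides neither 8 nor 16.

For $(u,H^3)=(3,2)$ or $(4,1)$ we find $\delta\in\{5,6\}$. The same holds for $u=2$, $n=1$. A critical pair therefore has $u=2$, $n=0$ and $i:=H^3=\delta-3\in\{1,4,5\}$. Then $H'\cdot C=3i-2$, and (2.1) gives $p_a(C)=h+2i-6$.

This excludes $i=1$. For $i=4$ and $5$, a smoothing of $X'$ has $b_3=4$ and $0$. By Theorem 1.2(3) and (2.2), the pair $(3,8)$ gives $7\le4+\frac52$, and the pair $(2,13)$ gives $12\le3$. Both are false.

**Case 2. $f'$ contracts $E'$ to a point.**

Here $ut=z+1/\alpha$. Expanding $HAE'=0$ and $A^2E'=\kappa$, we get
$$\kappa\Big(z+\frac1\alpha\Big)=u\Big(z+2u+\sum b_j(2b_ju-z)\Big),\tag{5.4}$$
$$\kappa=\frac{z(\delta-n)}2-u\Big(1-\sum b_j\Big),\tag{5.5}$$
where $2b_ju-z>1/\alpha$.

First we show that $u=1$. The right side of (5.4) is at least $u(z+2u)\ge2uz$. This excludes $u\ge3$, and it excludes $u=2$ when $\alpha\le1$.

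If $\alpha=2$, then $E$ has degree $(2z+1)/u$ on a line of $E'$, so $u\ne2$. If $\alpha=3$, then $E$ has degree $(3z+1)/(2u)$ on a ruling of $E'$. So $u=2$ forces $z=1$, which violates (5.4).

Thus $u=1$ and $z\le2$. For $z=2$, the sum in (5.4) is a non-negative multiple of 4, and the only solution is $\alpha=\frac12$, $n=0$. Then (5.5) gives $\delta=2$, which is excluded. For $z=1$, the solutions are:

| $\alpha$ | $\kappa$ | $n$ | $\delta$ | $e$ |
|---|---|---|---|---|
| $1/2$ | $1$ | 0 | 4 | 15 |
| $1$ | $3/2$ | 0 | 5 | 12 |
| $2$ | $4$ | 3 | 7 | 9 |
| $3$ | $9/2$ | 3 | 8 | 8 |

In the first row, $A\equiv E+E'$ with $E+E'$ Cartier, so $N=9$. The second row is not critical.

In the last two rows, $-K_{X'}\equiv f'_*E$ with $f'_*E$ Cartier, and this class generates $\operatorname{Cl}X'$ modulo torsion. In the third row, $X'$ has $N-4>0$ half-points, so $N=12$. In the fourth, $X'$ has $N-5>0$ half-points and degree 16, contrary to Corollary 1.4.

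**Case 3. $f'$ is a conic bundle.**

The base is $\mathbb P^2$ or $\mathbb P(1,1,2)$ [T1, §§3, 5, Case 3], and $2t\in\mathbb Z$.

Let $L$ be the pull back of the ample generator of $\operatorname{Cl}X'$. The group $\operatorname{Cl}Y'/\mathbb ZL$ is the Picard group of the generic fibre. Hence $\operatorname{Cl}Y'$ is torsion free and $L$ is primitive. We have $L^2A=2$ or $1$, according to the base.

If $t=1$, then $L=A-E$ is non-Cartier at every half-point. All half-points then lie over the node, so $N'\le2$. This contradicts (5.2).

If $t=\frac32$, then $L=2H$ and all $b_j=1$. We get
$$9\delta=40+n+2L^2A,\qquad4e=49-n-\tfrac32L^2A.$$
Since $n\le14$, we have $\delta\in\{5,6\}$ and $e>0$.

If $t=2$, then $L=H$ is Cartier, so the base is $\mathbb P^2$. By (5.3), $\delta=4+n$ and $e=12-8n$. So $n\le1$ and $e>0$. The only possible critical pair is $(1,13)$. Then $N'=12$, and the discriminant has degree $12-LA^2=9$. Proposition 4.0 excludes this.

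**Case 4. $f'$ is a del Pezzo fibration.**

By (3.3), $L=yH$ is a primitive integral class. The Cartier divisor $2L$ is pulled back from $\mathbb P^1$. Hence $F\equiv\mu L$ with $\mu\in\{1,2\}$. If $\mu=1$, there are no multiple fibres and no torsion, so $L\sim F$ is Cartier.

By (3.2),
$$\frac{tK_F^2}{\mu y}=t+2+\sum b_jc_j.\tag{5.6}$$

*Suppose $t\in\{\frac43,\frac32,\frac53\}$.* Then (5.6) gives $\mu=1$ and $\sum b_jc_j=\frac23,\frac52,\frac43$, respectively.

The first value gives $n=1$ and $\delta=\frac{11}2$, which is not an integer. The other two give $n\le5$. In those cases the coefficient of $A$ in the Cartier class $L$ is odd, so $N'=0$. Then $N\le6$, a contradiction.

*Suppose $t=2$.* Then $\mu=1$, $\delta=3+n$, $e=16-8n$ and $K_F^2=2+2n$. So $n\in\{1,2\}$.

If $h=1$, then $N'=11$, $A^3=\frac32$ and $\chi(A)=1$, contrary to Proposition 4.1. Thus $h\ge2$. Since $h^0(2A-E)=2$, (5.1) forces $(h,N)=(2,9)$ and $e=8$.

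*Suppose $t=1$.* Then $N'=20-4h>0$, so $\mu=2$. By (5.6), $K_F^2=6+2n$, and (3.3) forces $n=0$. Thus $\delta=8$ and $e=9$. It remains to exclude $(2,13)$.

Let $2F_i$ be a double fibre. We have $\chi(F)=2$ and $\chi(F_i)=1$, since $Rf'_*\mathcal O(F_i)=\mathcal O_{\mathbb P^1}$. By Theorem 1.0, $F_i$ is non-Cartier at exactly four points.

The class $L=A-E$ is vertical and is non-Cartier at all twelve half-points. So there are three double fibres, and $\operatorname{Cl}Y$ contains $G=(\mathbb Z/2)^2$.

Lemma 3.1 now gives a 3-fold $Z'$ of degree 4 with twelve half-points and $G\subset\operatorname{Cl}Z'$. By Lemma 1.1(1), the non-Cartier loci of the elements of $G$ cover all twelve points. The associated cover $V$ is therefore smooth, of degree 16. It has index 2 by Lemma 1.3.

On the other hand, a general line of $E$ is a 2-sphere of anticanonical degree 1 in the smooth locus of $Z$. It persists topologically in the smooth locus of $Z'$ and lifts to $V$. This is a contradiction. ∎

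**Corollary 5.1.** *The pairs $(1,N)$ and $(2,N)$ with $N\ge13$, the pair $(3,8)$, and the pairs $(3,N)$ with $N\ge10$ do not occur.*

*Proof.* Take a counterexample $X$ with only half-points and with $N$ minimal.

If there is a point $P$ as in Theorem 5.0, the pair is not critical and there is a flop. Then Lemma 3.1 gives a smaller counterexample.

Otherwise the torsion subgroup $(\mathbb Z/2)^r$ defines a smooth cover $V\to X$. Counting non-Cartier points gives $8(2^r-1)=2^{r-1}N$. Hence $N=8,12,14,15$ for $r=1,2,3,4$.

If $r=1$, then $K_X$ is numerically equivalent to a Cartier divisor, so $X$ is not admissible. In the other cases (0.1) gives $(-K_V)^3\in\{24,40,56,88,120\}$. This contradicts Lemma 1.3 and the bound $(-K_V)^3\le64$. ∎

## 6. Exclusion of seven pairs with $h\ge4$

**Theorem 6.0.** *The pairs $(4,6)$, $(5,5)$, $(5,6)$, $(5,7)$, $(6,6)$, $(6,7)$ and $(8,3)$ do not occur.*

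*Proof.* We use the links listed in the Main Theorem of [T1]. All rows with these pairs have $e>0$. By Lemma 3.1, it suffices to exclude $(8,3)$, $(6,6)$, $(5,5)$ and $(4,6)$.

Let $X$ have only half-points, and put $\beta(X)=b_3(X)/2$. By [T1, Lemma 6.2, Proposition 7.0], $g$ embeds $E$, and the flopping curves avoid the half-points. So each nontrivial fibre of $g$ is a single curve $l$ of multiplicity one, with $E\cdot l=1$.

Such a curve is contracted to a singularity $xy=z^2-w^{2k}$ and deforms locally to $k$ curves of type $(-1,-1)$ [Re]. It contributes $k$ to $e$, and the Milnor number is $2k-1$. Therefore, for the 3-fold $Z'$ of Lemma 3.1,
$$\chi_{\rm top}(Y')=\chi_{\rm top}(Y)=6-2\beta(X),\qquad\beta(Z')=\beta(X)+e-1.\tag{6.1}$$
For the conic bundles below, with discriminant curve $\Gamma$, summing Euler numbers of fibres gives $\beta(X)=p_a(\Gamma)-1$.

**The pair $(8,3)$.** Here $Y'$ has degree 10 and is the blow up of a quadric along a smooth curve of degree 7. The curve therefore has genus 0. As $e=3$, we get $\beta(Z')=2$. But in the only row for $(8,2)$, the curve has degree 8 and genus 3, so $\beta(Z')=3$.

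**The pair $(6,6)$.** The discriminant is a plane conic, so $\beta(X)=-1$, which is impossible.

**The pair $(5,5)$.** The discriminant is a quadric section of a quadric cone, and $e=6$. So $\beta(X)=0$ and $\beta(Z')=5$.

There are two rows for $(5,4)$. In the first, the discriminant is a cubic section of the cone, so $\beta=3$. In the second, $Y'$ is smooth, has degree 4, and is a sextic del Pezzo fibration over $\mathbb P^1$.

By [Fu, Theorem A], for such a fibration there are integers $g_1,g_2\ge0$ with $\beta=g_1+g_2$ and $(-K)^3=22-6g_1-4g_2$. So $\beta\in\{3,4\}$. Neither row has $\beta=5$.

**The pair $(4,6)$.** The row with a fibration of degree 8 has $t=1$, contrary to (3.3). So, for every half-point, $f'$ contracts a divisor to a curve $C$ of degree 4 on a Gorenstein Fano 3-fold of degree 12. In this row $t=2$, $n=0$ and $e=4$.

Consider any row with $h=4$ that ends in a contraction to a curve. By (2.1), $C\simeq\mathbb P^1$. By Proposition 2.0(2), each of the $N-1$ half-points of $Y'$ lies over a point of Milnor number $k-1$, in a fibre with $4-k$ components. If $V$ is a smoothing of $X'$, it follows that
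$$\chi_{\rm top}(Y')=\chi_{\rm top}(V)+2+2(N-1),\qquad\beta(X)=\beta(V)-(N-1).$$

This gives $\beta=7-5=2$ for $(4,6)$, and $\beta=10-4=6$ for the corresponding row of $(4,5)$. By (6.1), $\beta(Z')=5$. So the link of $Z'$ at any half-point belongs to one of the other two rows for $(4,5)$. These have $t=\frac43$ and $t=1$.

Choose a half-point $Q\ne P$ of $X$, and let $\gamma$ be a general fibre of $E'\to C$ in the link of $X$ at $Q$. It has normal bundle $\mathcal O\oplus\mathcal O(-1)$, and $A\cdot\gamma=1$, $E\cdot\gamma=2$.

The flopped curves of this link have $H$-degree 1. The transforms of the flopping curves belonging to $P$ have $H$-degree at most 1. None of them can dominate $C$, so $\gamma$ avoids them, and it avoids $P$.

Thus $\gamma$ lies in the smooth locus of the blow up of $Z$ at $Q$. It deforms to a one-parameter family of curves on the corresponding blow up of $Z'$. There the class $tA-E$ is negative on only finitely many curves, because it becomes semiample after flops and flips. Hence $t\ge2$, a contradiction. ∎

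## 7. Completion of the proof of the main theorem and examples

By (0.1) and Theorem 1.0, $12-4h<N\le15$. Together with Corollary 5.1, Theorem 6.0 and the tables of [T1], this proves the "only if" part.

It remains to give examples. Those with $h\ge7$ are in [T1, §6], and an example with pair $(5,4)$ is recorded in [Lee, Table 3]. For $h\ge4$, if $(h,N)$ occurs with $N>1$, then so does $(h,N-1)$ [T1, Theorem B]. So we need $(4,5)$, $(6,5)$ and the pairs with $h\le3$.

All equations below are general subject to the stated symmetries. Admissibility follows from Lemma 1.1(2).

### Example 7.1. Weighted complete intersections [Fl]

| $(h,N)$ | $X$ |
|---|---|
| $(3,1)$ | $X_{12}\subset\mathbb P(1^3,4,6)$ |
| $(3,2)$ | $X_8\subset\mathbb P(1^3,2,4)$ |
| $(3,3)$ | $X_6\subset\mathbb P(1^3,2^2)$ |
| $(3,4)$ | $X_{4,4}\subset\mathbb P(1^3,2^3)$ |
| $(2,5)$ | $X_{10}\subset\mathbb P(1^2,2^2,5)$ |
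| $(2,6)$ | $X_{4,6}\subset\mathbb P(1^2,2^3,3)$ |
| $(1,9)$ | $X_{6,6}\subset\mathbb P(1,2^3,3^2)$ |

### Example 7.2. Quotients

In each case every involution has eight fixed points, all smooth, and different involutions have no common fixed point.

**(a) $(0,14)$ and $(1,12)$.** Let $(\mathbb Z/2)^3$ act on $\mathbb P^6$ through its seven nontrivial characters. Divide an intersection of three diagonal quadrics by the whole group, or by a subgroup of order 4.

**(b) $(0,13)$ and $(1,10)$.** Let $(\mathbb Z/2)^2$ act on $\mathbb P(1^3,2^3)$, with $x_i$ and $y_i$ both transforming by the $i$-th nontrivial character. Define $X_{4,4}$ by two linear combinations of the $x_i^4$ and $y_i^2$.

Its four half-points are permuted freely. The fixed points of the first involution are given by $x_1=y_2=y_3=0$, and similarly for the others. Divide by the whole group, or by one involution.

**(c) $(1,11)$.** Give $\mathbb P(1^3,2^9)$ coordinates $x_0,x_1,x_2$ and a $3\times3$ matrix $M$. Let $\iota$ change the sign of $x_0$ and transpose $M$.

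The invariant forms of degree 2 have no base point on the 7-fold $\{\operatorname{rk}M\le1\}$. Four of them cut out a ℚ-Fano 3-fold $V$ of degree 3 with six half-points. The involution permutes these freely, and it fixes the eight points with $x_0=0$, $M=M^{T}$.

By the Lefschetz theorem for class groups [RS], $\operatorname{Cl}V\otimes\mathbb Q$ is spanned by the two Segre classes. These are exchanged by $\iota$, so $V/\iota$ has $\rho=1$.

**(d) $(2,12)$.** On $\mathbb C^2\otimes\mathbb C^2$, let $\sigma_1=\operatorname{diag}(1,-1)$ and the coordinate swap $\sigma_2$ act through the first factor. The quartics invariant under both have no base point.

Take such a quartic $\phi$ and the double solid $V=\{w^2=\phi(x)\}$. The maps $(x,w)\mapsto(\sigma_ix,-w)$ generate a group $G=(\mathbb Z/2)^2$. Each involution fixes the zeros of $\phi$ on its two eigenlines. Take $X=V/G$.

### Example 7.3. Descent from quotients

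Let $X=V/G$, and let $Y$ be its blow up at $k$ half-points with preimage $\Sigma\subset V$. We use two observations.

- If the sections of $-K_V$ vanishing on $\Sigma$ have finitely many common zeros, then $A$ is nef.
- A curve whose anticanonical degree equals the sum of its multiplicities on $\Sigma$ gives an $A$-trivial curve on $Y$.

In each case below, $g$ is small by Lemma 3.0, and we apply Lemma 3.1.

**(a) $(2,11)$, $(2,10)$, $(2,9)$ and $(2,8)$.** Start from Example 7.2(d). An orbit of fixed points of $\sigma_1$ is a pair of points on a line $\mathbb P(\mathbb C^2\otimes v)$. On this line $\phi$ is a multiple of $s^2t^2$. So the line lifts to a curve of anticanonical degree 2 through both points.

The same holds for $\sigma_2$, on a line that we choose disjoint from the first. The four points are the common zeros of $w$ and the quadrics through them.

Blowing up one or both of the two half-points gives $(2,11)$ and $(2,10)$. In the second case $\operatorname{Cl}Y$ is torsion free, since no nontrivial character of $G$ kills both $\sigma_1$ and $\sigma_2$. Two further applications of Theorem 5.0(2) and Lemma 3.1 give $(2,9)$ and $(2,8)$.

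**(b) $(2,7)$.** Let $V=\{q(x,y)=0,\ w^2=\phi(x,y)\}$. Here $x\in\mathbb C^3$, $y\in\mathbb C^2$, and the quadric $q$ and the quartic $\phi$ are even in $y$. The involution $(x,-y,-w)$ has eight fixed points. Let $p=(x^0,0,0)$ be one of them.

Choose $y^0\ne0$ with $q(0,y^0)=0$. The preimage of the line $(sx^0,ty^0)$ is $w^2=t^2(as^2+bt^2)$. It has degree 2 and a double point at $p$. Blow up the image of $p$. Then $A$ is nef by [T1, Theorem 4.0, Proposition 4.1], and $\delta=3$.

**(c) $(3,5)$, $(4,5)$ and $(6,5)$.** Consider the following Fano 3-folds, of degrees 8, 12 and 20.

- The intersection $\{q_i(x)+r_i(y)=0,\ i=1,2,3\}\subset\mathbb P^6$, with $x\in\mathbb C^4$, $y\in\mathbb C^3$ and involution $(x,-y)$.
- The double cover $w^2=\phi(x,y)$ of $\{B(x,y)=0\}\subset\mathbb P^2\times\mathbb P^2$, with involution $(y,x,-w)$. Here $B$ and $\phi$ are symmetric of bidegrees $(1,1)$ and $(2,2)$.
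- The intersection of three symmetric divisors of type $(1,1)$ in $\mathbb P^3\times\mathbb P^3$, with involution $(y,x)$.

In each case the invariant Picard group is $\mathbb ZK_V$. There are eight fixed points, and they are the common zeros of anticanonical sections: respectively $y$; $x\wedge y$ and $w$; and $x\wedge y$.

Any two fixed points $p,p'$ lie on a curve of degree 2:

- In the first case, write $q_i(sp+tp')=c_ist$ and choose $y^0$ with $r_i(y^0)=c_i$. The plane spanned by $p,p',y^0$ meets $V$ in a conic.
- In the third case, take the curve $(sp+tp',\,sp-tp')$.
- In the second case, the same curve lifts to $V$, because $\phi$ restricts to a multiple of $s^2t^2$.

Blow up three half-points of the quotient. The three joining curves are numerically independent, and $\delta=5,9,17$. We obtain the three pairs.

### Example 7.4. The pair $(3,9)$

Take the 3-fold $V$ of degree 20 above. The surfaces $S_1=\{x_0=0\}$ and $S_2=\{y_0=0\}$ avoid the fixed points. Each is the blow up of a plane at six points, and they meet in an elliptic curve of anticanonical degree 6.

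Blow up this curve. The new anticanonical class $A$ is free, with $A^3=8$. The strict transforms $S_i$ are disjoint, and $A|_{S_i}$ is the pull back of a line. If $H_1,H_2$ are the two hyperplane classes, then $A\sim S_1+H_2\sim S_2+H_1$. So the $A$-trivial curves are exactly the twelve exceptional curves of the $S_i$.

After flopping them, each $S_i$ is a plane with normal bundle $\mathcal O(-2)$. The nef class $2A+S_1+S_2$ contracts just these two planes. The result has $\rho=1$, degree 9 and two half-points, which the involution exchanges. The quotient has $N=9$ and degree $\frac92$, so $h=3$.

### Example 7.5. The pairs $(3,7)$ and $(3,6)$

**A K3 surface.** Let $\Lambda$ be the lattice with basis $f,\epsilon_0,\dots,\epsilon_6$, where $f^2=0$, $f\cdot\epsilon_i=1$, $\epsilon_i^2=-2$, and distinct $\epsilon_i$ are orthogonal. In this example, sums run over $1\le i\le6$. Put
$$H=2f+\textstyle\sum\epsilon_i-\epsilon_0,\qquad\widetilde C=3H-f-2\sum\epsilon_i.$$
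Then $H^2=6$, $H\cdot f=5$, $H\cdot\epsilon_0=4$, $\widetilde C^2=0$ and $H\cdot\widetilde C=13$. For $i\ge1$ we have $H\cdot\epsilon_i=0$ and $\widetilde C\cdot\epsilon_i=3$.

The lattice is even of signature $(1,7)$, so it is the Picard lattice of a K3 surface $\widetilde D$ [Mr, Corollary 2.9]. After reflections, we may assume that $H$ is nef and $\epsilon_1,\dots,\epsilon_6$ are effective.

For $v\in\Lambda$, let $a$ be the coefficient of $f$, and put $m=v\cdot H$ and $c_i=-v\cdot\epsilon_i$. Then $a\equiv m\pmod4$, $c_i\equiv a\pmod2$, and
$$2v^2=\frac{m^2}3-\frac7{12}(3a-m)^2-\sum c_i^2 .$$
From this formula we read off three facts.

- The only $(-2)$-classes with $m=0$ are $\pm\epsilon_1,\dots,\pm\epsilon_6$.
- No class with $v^2\ge-2$ has $1\le m\le3$.
- A $(-2)$-class with $4\le m\le9$ is either $\epsilon_0$, or has $(m,a)\in\{(6,2),(8,4)\}$ and $\sum c_i^2=16$. Its product with $\widetilde C$ is $11$, $13+\frac32\sum c_i$ or $15+\frac32\sum c_i$, respectively. This is positive, since $\sum c_i\ge-8$.

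So every curve other than $\epsilon_1,\dots,\epsilon_6$ has degree at least 4. The effective classes $f$ and $\epsilon_0$ therefore have only one component of positive degree. Subtracting a nonzero effective sum of $\epsilon_1,\dots,\epsilon_6$ from either class gives square less than $-2$. Hence both are classes of irreducible curves.

The class $\widetilde C$ is nef. Indeed, suppose that a $(-2)$-curve meets it negatively. Reflection in that curve gives an isotropic class of degree between 4 and $13-m$. Then $m\le9$, contrary to the third fact. So $|\widetilde C|$ is an elliptic pencil.

By [SD], $|H|$ maps $\widetilde D$ onto a complete intersection $D\subset\mathbb P^4$ of a quadric $Q$ and a cubic. The surface $D$ has six nodes. The quadric is smooth, since $D$ contains no curve of degree at most 3.

**The link.** The image $C$ of a general member of $|\widetilde C|$ has three branches with independent tangent directions at each node. We form the extraction $Y'\to Q$ of $C$ as in [KM, (4.8)]. That is, we blow up the six points and then $C$, flop three lines over each point, and contract the six resulting planes.

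The singularities of $Y'$ are six half-points. The strict transform of $D$ is isomorphic to $D$, belongs to $|A|$, and has its nodes at the half-points.

The pull back of $A|_D$ to $\widetilde D$ is $f+\frac12\sum\epsilon_i$, of square 3. The orthogonal complement of $f,\epsilon_1,\dots,\epsilon_6$ is generated by a class of square $-84$, so $A|_D$ is ample.

Hence $A$ is nef and big, and all $A$-trivial curves avoid $D$. No surface avoids $D$, because $\operatorname{Cl}Y'\to\operatorname{Cl}D$ is injective. So the anticanonical map contracts no divisor.

The Cartier class $2A-H$ restricts to $\epsilon_0$ on $D$. The class $f-H$ has square $-4$, and neither it nor its negative is effective. Hence $H^1(\widetilde D,f-H)=0$. It follows that $H^1(D,A-H)=0$, and then that $H^1(Y',A-H)=0$.

So there is $E\in|2A-H|$ with $E|_D=\epsilon_0$. This divisor is prime and contains no half-point.

Let $Y$ be obtained from $Y'$ by flopping the $A$-trivial curves, if there are any. Since $A\cdot\epsilon_0=1$ and $E\cdot\epsilon_0=-2$, the second extremal ray of $Y$ is supported by $A+sE$ with $0<s\le\frac12$. Its curves lie in $E$, along which $Y$ is smooth.

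By Mori's classification [Mo], the contraction is divisorial with discrepancy $s\in\{\frac12,1,2\}$. Therefore $s=\frac12$, and $E$ is contracted to a half-point. The target has $\rho=1$, $N=7$ and degree $\frac72$, so its pair is $(3,7)$.

Finally, $E^3=(2A-H)^3=-2$ on $Y'$, whereas $E^3=4$ on $Y$. So a flop does take place, and Lemma 3.1 gives $(3,6)$.

This completes the proof of the Main Theorem. ∎

**Remark.** For $(0,15)$, the freeness theorem [T1, Theorem 4.0] does not apply, and the estimate (5.1) produces no divisor. The argument above therefore does not decide this pair.
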